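# Weighted homology: comparison for arbitrary weights and homotopy invariance for orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei, Wu and Yu proved that the weighted simplicial homology of a divisibly weighted triangulation agrees with weighted singular homology. Hence it is invariant under homotopy equivalences that respect the weights. We compute weighted singular homology for arbitrary weighted spaces, extend the comparison to all weighted CW complexes, and characterize the maps that induce isomorphisms. Our main result is that, for compact orbifolds, no map respecting the weights is needed. The integral weighted cohomology ring is determined by the ordinary homotopy type of the classifying space, and even by its class under homology equivalence.

## 1. Introduction

### Definitions

A *weighted space* is a space $X$ with an arbitrary function $\lambda:X\to\mathbb Z_{>0}$, declared to be of ascending or descending type. To treat both types together, put
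$$a=\lambda,\quad P=\{1,2,3,\dots\}\ \text{(ascending)};\qquad a=1/\lambda,\quad P=\{1,\tfrac12,\tfrac13,\dots\}\ \text{(descending)}.$$
Order $P$ by $r\preceq s\iff s/r\in\mathbb Z$, and set $X_r=\{x:a(x)\preceq r\}$. A continuous map is *W-continuous* if it carries each $X_r$ into the corresponding subspace of the target.

In this notation, a weighted singular $n$-simplex in the sense of [WWY2] is a tuple $(\theta;r_0,\dots,r_n)$. Here $\theta:\Delta^n\to X$ is continuous, the $r_i\in P$ are pairwise comparable, and
$$a(\theta(t_0,\dots,t_n))\preceq\max\{r_i:t_i>0\}.\tag{1}$$
Such a simplex $z$ has $a(z)=\max_i r_i$. These simplices form a basis of a complex $\mathcal W_*(X,\lambda)$ with boundary
$$z\longmapsto\sum_j(-1)^j\frac{a(z)}{a(d_jz)}\,d_jz .$$
Its homology and cohomology are written $\mathcal H^W_*$ and $\mathcal H_W^*$. In the descending case, $\mathcal H_W^*$ is a graded ring, usually without unit [WWY2, §5].

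A *weighted CW complex* is a CW complex in which $\lambda$ is constant on open cells and each $X_r$ is a subcomplex. Its weighted cellular boundary is $e\mapsto\sum_{e'}[e:e']\frac{a(e)}{a(e')}e'$. This includes Dawson's weighted simplicial complexes [Da] and their descending analogues. Such a simplicial complex is *divisibly weighted* if, on each simplex $\sigma$, the values of $a$ at the vertices are pairwise comparable with maximum $a(\sigma)$.

By a *compact orbifold* we mean a quotient $\mathcal M=[Y/\Gamma]$, where a compact Lie group $\Gamma$ acts smoothly with finite stabilizers on a compact manifold $Y$, possibly with boundary. Every compact effective orbifold has this form, via its frame bundle [ALR, Ch. 1]. The space $M=Y/\Gamma$ has the descending weight $\lambda(x)=|G_x|$, the order of the local group. The classifying space is $B\mathcal M=E\Gamma\times_\Gamma Y$.

### Previous results

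The main theorem of [WWY2, Theorems 1.7 and 4.14] identifies $\mathcal H^W_*$ of a weighted polyhedron with the weighted simplicial homology of any divisibly weighted triangulation. It gives invariance under W-homotopy equivalences, for which both maps and both homotopies must be W-continuous. An earlier simplicial proof of invariance is in [WWY1].

Weighted simplicial chains are the chains of a cellular cosheaf. Thus, for finite simplicial complexes, the divisibility hypothesis can also be removed using the subdivision invariance of cosheaf homology [Cu, §6.3]. Li and Reidys [LR] use rescaling of simplices by their weights, as we do, to prove a structure theorem over $\mathbb F[[\pi]]$.

### New results

**Theorem A.**

1. *For every weighted space, forgetting the labels $r_i$ gives a natural chain homotopy equivalence*
$$\mathcal W_*(X,\lambda)\longrightarrow\sum_{r\in P}r\,S_*(X_r;\mathbb Z)\ \subset\ S_*(X;\mathbb Q),$$
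*where $S_*$ denotes ordinary singular chains. In the descending case it preserves cup products.*
2. *For every weighted CW complex, weighted cellular homology is isomorphic to $\mathcal H^W_*$. No divisibility, regularity or finiteness is required.*

For a prime $p$ and $k\in\mathbb Z$, put $X^{p,k}=\{x:v_p(a(x))\le k\}$, where $v_p$ is the $p$-adic valuation.

**Theorem B.** *Consider descending weighted spaces, or ascending ones whose weight is bounded on compact sets. There are natural isomorphisms*
$$\mathcal H^W_*(X;\mathbb Q)\cong H_*(X;\mathbb Q),\qquad \mathcal H^W_*(X;\mathbb F_p)\cong\bigoplus_kH_*(X^{p,k},X^{p,k-1};\mathbb F_p).$$
*A W-continuous map induces an isomorphism on $\mathcal H^W_*(-;\mathbb Z)$ if and only if it induces isomorphisms on all the ordinary homology groups on the right, for all $p$ and $k$.*

A *homology equivalence* is a map inducing an isomorphism on $H_*(-;\mathbb Z)$. A *mod $p$ equivalence* is defined in the same way using $\mathbb F_p$.

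**Theorem C (main theorem).** *Let $\mathcal M$ and $\mathcal N$ be compact orbifolds.*

1. *Suppose $B\mathcal M$ and $B\mathcal N$ are joined by a zigzag of mod $p$ equivalences. Then $\mathcal H_W^*(\mathcal M;\mathbb Z/p^n)\cong\mathcal H_W^*(\mathcal N;\mathbb Z/p^n)$ as graded rings for all $n$. For each $k\ge0$, the loci $\{x:p^k\text{ divides }|G_x|\}$ in $M$ and $N$ have isomorphic mod $p$ cohomology rings.*
2. *Suppose they are joined by a zigzag of homology equivalences, for example by a homotopy equivalence. Then*
$$\mathcal H_W^*(\mathcal M;\mathbb Z)\cong\mathcal H_W^*(\mathcal N;\mathbb Z)$$
*as graded rings, and $\mathcal H^W_*(\mathcal M;\mathbb Z)\cong\mathcal H^W_*(\mathcal N;\mathbb Z)$.*

The maps in Theorem C need not come from maps of orbifolds. Section 7 gives orbifolds to which the theorem applies although there is no W-continuous map between them in either direction.

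Theorems A and B are elementary. Theorem C rests on Lannes' theory, and its proof constructs the weighted cohomology ring from the bare space $B\mathcal M$. Related reconstruction results recover the cohomology of fixed sets of elementary abelian $p$-groups from equivariant cohomology [DW], and, under finiteness assumptions, recover $\underline EG/G$ from $BG$ [Fl]. To my knowledge, no such result was known for weighted homology.

## 2. Proofs of Theorems A and B

A *weighted chain complex* is a nonnegative complex $C$ of free abelian groups with a basis and a function $a$ from the basis to $P$. We require that the span $C_r$ of $\{b:a(b)\preceq r\}$ be a subcomplex for each $r$. Morphisms are chain maps preserving every $C_r$. Define
$$L(C)=\sum_r rC_r\subset C\otimes\mathbb Q.$$
This complex is free on the elements $a(b)b$. In that basis, the coefficient of $b'$ in $\partial b$ is multiplied by $a(b)/a(b')$, exactly as in the weighted boundaries above.

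Let $C^{p,k}$ be the span of $\{b:v_p(a(b))\le k\}$. It is the directed union of the $C_r$ with $v_p(r)\le k$. So it is a subcomplex, and morphisms preserve it.

**Lemma 2.1.**

(a) *There are natural isomorphisms of complexes*
$$L(C)\otimes\mathbb Q\cong C\otimes\mathbb Q,\qquad L(C)\otimes\mathbb F_p\cong\bigoplus_k(C^{p,k}/C^{p,k-1})\otimes\mathbb F_p.$$

(b) *For a morphism $f$, the map $L(f)$ is a chain homotopy equivalence if and only if $f$ induces quasi-isomorphisms on all the right-hand sides in (a). This holds in particular if $f$ is a quasi-isomorphism on each $C_r$.*

*Proof.* (a) The rational statement is clear. The module $L(C)\otimes\mathbb Z_{(p)}$ has basis $p^{v_p(a(b))}b$. Multiplication by $p^k$ is a natural chain map $C^{p,k}\to L(C)\otimes\mathbb Z_{(p)}$, and it sends $C^{p,k-1}$ into multiples of $p$. The sum over $k$ of the induced maps modulo $p$ takes a basis to a basis.

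(b) A nonnegative free complex is contractible exactly when it is acyclic over $\mathbb Q$ and over every $\mathbb F_p$. Apply this to the mapping cone of $L(f)$. If $f$ is a quasi-isomorphism on each $C_r$, then it is one on the directed unions $C$ and $C^{p,k}$, and hence on the free complexes $C^{p,k}/C^{p,k-1}$. ∎

A *weighted simplicial set* is a simplicial set $K$ with a function $a$ from its simplices to $P$ such that each $K_r=\{z:a(z)\preceq r\}$ is a simplicial subset. Its unnormalized chains $C(K)$ form a weighted chain complex. Write $L(K)=L(C(K))$ and $H_W^*(K;R)=H^*\mathrm{Hom}(L(K),R)$.

In the descending case, the Alexander–Whitney diagonal $z\mapsto\sum z'\otimes z''$ satisfies
$$a(z)z\longmapsto\sum\frac{\lambda(z')\lambda(z'')}{\lambda(z)}\;a(z')z'\otimes a(z'')z''.\tag{2}$$
The coefficients are integers. So $H_W^*(K;R)$ is a ring for every commutative ring $R$, naturally in $K$. The inclusion $C(K)\subset L(K)$ induces a ring map $H^*_W(K;R)\to H^*(K;R)$.

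**Proof of Theorem A(1).** The tuples satisfying (1) form a weighted simplicial set $K$ with $L(K)=\mathcal W_*(X,\lambda)$. For this $K$, formula (2) gives the product of [WWY2, Definition 5.1].

Let $K'=\bigcup_r\mathrm{Sing}\,X_r$. For $\theta\in K'$, let $a(\theta)$ be the least $r$ with $\theta\in\mathrm{Sing}\,X_r$. It is the least common multiple of the values of $\lambda\theta$ in the ascending case, and the reciprocal of their greatest common divisor in the descending case. Then $L(K')=\sum_r rS_*(X_r)$, and forgetting labels is a morphism $\Phi:K\to K'$.

For fixed $r$, the map $\Phi:K_r\to\mathrm{Sing}\,X_r$ has the section $j(\theta)=(\theta;r,\dots,r)$. On $C(K_r)$ define
$$h(\theta;r_0,\dots,r_n)=\sum_{i=0}^n(-1)^i(s_i\theta;r_0,\dots,r_i,r,\dots,r),$$
where $s_i$ is the $i$-th degeneracy. The labels in each term are pairwise comparable, and each term satisfies (1). Indeed, if a coordinate after the $i$-th is positive, the condition only says that the image point lies in $X_r$. Otherwise it is condition (1) for a face of $\theta$.

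The usual prism calculation gives $\partial h+h\partial=j\Phi-\mathrm{id}$. So $\Phi$ is a quasi-isomorphism on each $C(K_r)$, and Lemma 2.1(b) applies. Products are preserved because $\Phi$ is simplicial. ∎

**Proof of Theorem A(2).** Let $\langle e\rangle$ be the smallest subcomplex containing a cell $e$. We construct a chain map $\iota$ from ordinary cellular chains to singular chains such that $\iota(e)$ lies in $\langle e\rangle$ and represents the oriented generator of $H_n(\langle e\rangle,\langle e\rangle\setminus e)$, where $n=\dim e$.

Send each vertex to itself. For $n>0$, put $A=\langle e\rangle\setminus e$ and choose a relative cycle $c$ representing this generator. The cycles $\partial c$ and $\iota(\partial e)$ in $A$ have the same class in $H_{n-1}(A,A^{(n-2)})$, and $H_{n-1}(A)$ injects into that group. So their difference is $\partial b$ for a chain $b$ in $A$. Set $\iota(e)=c-b$.

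On every subcomplex, $\iota$ preserves the skeletal filtration and is a quasi-isomorphism on its quotients. It is therefore a quasi-isomorphism on every $X_r$. By Lemma 2.1(b), $L(\iota)$ is a chain homotopy equivalence from the weighted cellular complex to $L(K')$. Now apply part (1). ∎

**Proof of Theorem B.** The hypothesis gives $K'=\mathrm{Sing}\,X$ and $C(K')^{p,k}=S_*(X^{p,k})$. Apply Theorem A(1) and Lemma 2.1. ∎

## 3. Tools for Theorem C

Fix a prime $p$. From now on all weights are descending, $H^*$ without coefficients means $H^*(-;\mathbb F_p)$, and $V=\mathbb Z/p$. We work with simplicial sets. For a finite group $G$, the space $BG$ is its nerve.

For a poset $I$ and a diagram $A$ indexed by $I^{op}$, the $n$-simplices of $\operatorname{hocolim}A$ are the pairs $(i_0\le\dots\le i_n,\ x\in A(i_n)_n)$. This space projects to the nerve $NI$.

A Kan complex is *$p$-finite* if it has finitely many components, each with finitely many nontrivial homotopy groups, all of them finite $p$-groups. A map $X\to\{W_s\}$ to a tower is a *resolution* if $\operatorname{colim}_sH^*W_s\to H^*X$ is an isomorphism.

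We use three published results.

**(L) Lannes' theorems** [La, Ch. 2 and §3.4]; see also [DS]. Let $T$ be the left adjoint of $H^*BV\otimes-$ on unstable modules over the Steenrod algebra. It is exact and commutes with colimits and suspension. Evaluation induces a natural map
$$\ell_A:TH^*A\to H^*\mathrm{Map}(BV,A).$$
This map is an isomorphism if the Kan complex $A$ is $p$-finite, or is a finite disjoint union of spaces $K(G,1)$ with $G$ finite.

**(BK) The Bousfield–Kan tower** [BK, Ch. I and Ch. III, §6]; see also [DS]. Let $W_sZ$ be the $s$-th Postnikov section of the $s$-th stage of the $\mathbb F_p$-completion tower of $Z$, formed one component at a time. This is a natural tower of Kan complexes under $Z$. Each $W_s$ takes mod $p$ equivalences to weak equivalences. If $H^*Z$ is finite in each degree, then each $W_sZ$ is $p$-finite and $Z\to\{W_sZ\}$ is a resolution.

We use the tower because the map from $Z$ to its $p$-completion need not be a mod $p$ equivalence when $\pi_1Z$ is infinite.

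**(I) Illman's triangulation theorem** [Il]. Let $q:Y\to M=Y/\Gamma$ be as in §1. Then $M$ has a finite triangulation with the following property. For each closed simplex $\tau$ there are a subgroup $G_\tau\le\Gamma$ and a continuous $\Gamma$-surjection $\chi_\tau:\Gamma/G_\tau\times\tau\to q^{-1}(\tau)$ over $\tau$ that is a homeomorphism over the interior of $\tau$.

Now fix a compact orbifold $\mathcal M$ and put $Z=\mathrm{Sing}\,B\mathcal M$.

**Lemma 3.1.** *There are a finite poset $I$ and an $I^{op}$-diagram $F$ of Kan complexes, with compatible maps $F(i)\to Z$, such that:*

1. *$F(i)$ is a $K(G_i,1)$ with $G_i$ finite, and the maps of the diagram are injective on $\pi_1$;*
2. *$\operatorname{hocolim}F\to Z$ is a homology equivalence;*
3. *$(M,\lambda)$ is the realization of $NI$, where $i_0\le\dots\le i_n$ has weight $|G_{i_n}|$.*

*Proof.* Let $I$ be the face poset of the triangulation in (I). Then (3) is barycentric subdivision. Writing $\mathrm{st}\,\sigma$ for the open star, put
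$$F(\sigma)=\mathrm{Sing}\big(E\Gamma\times_\Gamma q^{-1}(\mathrm{st}\,\sigma)\big).$$
The sets $\mathrm{st}\,\sigma$ are the nonempty intersections of the open stars of vertices. So (2) is the Mayer–Vietoris principle for an open cover.

For $\sigma\subsetneq\tau$, the pair $(\tau\cap\mathrm{st}\,\sigma,\ \partial\tau\cap\mathrm{st}\,\sigma)$ is homeomorphic to the product of $\operatorname{int}\sigma$ with an orthant and its boundary. It therefore admits a strong deformation retraction. This lifts equivariantly through the quotient map $\chi_\tau$.

Treating the simplices $\tau$ in order of decreasing dimension, we equivariantly deformation retract $q^{-1}(\mathrm{st}\,\sigma)$ onto $\Gamma/G_\sigma\times\operatorname{int}\sigma$. Thus $F(\sigma)\simeq BG_\sigma$. Up to homotopy, the maps of the diagram come from $\Gamma$-maps $\Gamma/G_\tau\to\Gamma/G_\sigma$. These induce coverings of Borel constructions, which proves (1). ∎

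By (1) and (2), $H_*(Z;\mathbb Z)$ is finitely generated in each degree, and $\operatorname{hocolim}F\to NI$ is a rational homology equivalence. Lemma 2.1(b), applied to $NI\to\mathrm{Sing}\,M$, together with Theorem A(1), gives ring isomorphisms $\mathcal H^*_W(\mathcal M;R)\cong H^*_W(NI;R)$. We obtain a ring map
$$\varepsilon:\mathcal H_W^*(\mathcal M;R)\to H^*(NI;R)\to H^*(\operatorname{hocolim}F;R)\cong H^*(Z;R),\tag{3}$$
which is an isomorphism for $R=\mathbb Q$.

## 4. Recovering the $p$-subgroups of the local groups

Write $W_s=W_sZ$. For a finite $p$-group $Q$, put
$$U(Q)=\operatorname{hocolim}_i\mathrm{Map}(BQ,F(i)).$$
The next proposition is a form of the generalized Sullivan conjecture. Compare [BLO, Proposition 4.2] and the atomicity theorem in [Lu, Lectures 28–29]. We prove the version we need by the standard induction.

**Proposition 4.1.** *The map $U(Q)\to\{\mathrm{Map}(BQ,W_s)\}$ is a resolution.*

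*Proof.* **Step 1.** Suppose compatible maps $A(i)\to D_s$ give a resolution $\operatorname{hocolim}A\to\{D_s\}$, and that $\ell$ is an isomorphism for all $A(i)$ and $D_s$. We claim that
$$\operatorname{hocolim}\mathrm{Map}(BV,A)\to\{\mathrm{Map}(BV,D_s)\}$$
is a resolution.

Since $T$ commutes with colimits, it suffices to show that evaluation induces an isomorphism
$$TH^*\operatorname{hocolim}A\to H^*\operatorname{hocolim}\mathrm{Map}(BV,A).$$
Filter both homotopy colimits by the preimages of the skeleta of $NI$. These filtrations are finite and compatible with evaluation. The $n$-th quotient of the first is the finite wedge $\bigvee_{i_0<\dots<i_n}\Sigma^nA(i_n)_+$, and the second is analogous. On these quotients, the comparison map is a sum of suspensions of the isomorphisms $\ell_{A(i_n)}$. Exactness of $T$ and the five lemma prove the claim.

**Step 2.** We induct on $|Q|$. The case $Q=1$ is (BK) together with Lemma 3.1(2). Otherwise, choose a normal subgroup $Q_0$ with $Q/Q_0=V$. For a Kan complex $A$, define
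$$A'=\mathrm{Map}(EQ/Q_0,A),\qquad A''=EV\times_VA'.$$

Since $EQ/Q_0\simeq BQ_0$, the $V$-map $\operatorname{hocolim}F'\to\{W_s'\}$ is a resolution by induction. The Borel construction commutes with homotopy colimits, and $H^*(V;-)$ commutes with filtered colimits. The Serre spectral sequence therefore shows that $\operatorname{hocolim}F''\to\{W''_s\}$ is a resolution.

Each $F(i)''$ is a finite disjoint union of spaces $K(G,1)$ with $G$ finite, because $\mathrm{Map}(BQ_0,BG_i)\simeq\coprod_{[\rho]}BC_{G_i}(\rho Q_0)$. Each $W_s''$ is $p$-finite. To see this, build each component of $W_s$ from finitely many principal fibrations with fibres $K(\mathbb Z/p,j)$, and use that $H^*BQ_0$ is finite in each degree. By (L) and Step 1, we get a resolution
$$\operatorname{hocolim}\mathrm{Map}(BV,F'')\to\{\mathrm{Map}(BV,W_s'')\}.$$

All these spaces lie over $\mathrm{Map}(BV,BV)$. Restricting to the parts over the identity component gives a direct summand in cohomology, so it again gives a resolution. That component is the simplicial group $BV$, acting on itself by translations. Precomposition with translations identifies the corresponding part of $\mathrm{Map}(BV,A'')$, naturally in $A$, with
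$$BV\times\{\text{sections of }A''\to BV\}=BV\times\mathrm{Map}\big(EV\times_V(EQ/Q_0),A\big).$$
The projection $EV\times_V(EQ/Q_0)\to BQ$ is a weak equivalence, since $V$ acts freely on $EQ/Q_0$. Cancelling the factor $BV$ by the Künneth theorem completes the induction. ∎

We next single out the injective homomorphisms using only the tower. Put
$$\Lambda(Q)=\lim_s\pi_0\mathrm{Map}(BQ,W_s).$$
Call $u=(u_s)\in\Lambda(Q)$ *faithful* if there is no nontrivial subgroup $C\le Q$ for which $u|_C$ lies in the image of $\Lambda(1)\to\Lambda(C)$. Let
$$J_s(Q)\subset\mathrm{Map}(BQ,W_s)$$
be the union of the components $u_s$ with $u$ faithful. These spaces form a tower and are preserved by restriction along injective homomorphisms. **Their definition uses only $Z$, and makes sense for any simplicial set $Z$.** The map $Z\to W_s$ lands in $J_s(1)$.

If $A$ is a disjoint union of spaces $K(G,1)$, let $\mathrm{Inj}(BQ,A)\subset\mathrm{Map}(BQ,A)$ be the union of the components of $\pi_1$-injective maps. Put
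$$U^{\rm inj}(Q)=\operatorname{hocolim}_i\mathrm{Inj}(BQ,F(i)).$$

**Lemma 4.2.** *The map of Proposition 4.1 restricts to a resolution $U^{\rm inj}(Q)\to\{J_s(Q)\}$. All these spaces are empty unless $Q$ embeds in some $G_i$.*

*Proof.* The spaces in Proposition 4.1 have finitely many components. Taking ring homomorphisms from $H^0$ to $\mathbb F_p$ gives, naturally in $Q$,
$$\Lambda(Q)=\pi_0U(Q)=\operatorname{colim}_i\big(\mathrm{Hom}(Q,G_i)/\text{conjugation}\big).$$
The maps of the diagram are injective on $\pi_1$, so all representatives of a class in this colimit have the same kernel. The image of $\Lambda(1)$ consists of the classes of trivial homomorphisms. Hence a class is faithful exactly when its kernel is trivial.

Thus $U^{\rm inj}(Q)$ is a union of components of $U(Q)$, and $J_s(Q)$ is the union of the components that its image meets. This proves the second assertion.

Any class in $H^*U^{\rm inj}(Q)$ extends by zero to $U(Q)$. It therefore comes from some $\mathrm{Map}(BQ,W_s)$, and hence from $J_s(Q)$.

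Conversely, suppose $y\in H^*J_s(Q)$ vanishes on $U^{\rm inj}(Q)$. After increasing $s$, we may assume that the finite set $\Lambda(Q)$ injects into $\pi_0\mathrm{Map}(BQ,W_s)$. The preimage of $J_s(Q)$ in $U(Q)$ is then exactly $U^{\rm inj}(Q)$. So the extension of $y$ by zero vanishes on $U(Q)$. By Proposition 4.1 it vanishes at a later stage of the tower, and so does $y$. ∎

## 5. Recovering the weight filtration

Let $\mathcal O$ be the simplicial category with one object for each isomorphism class of finite $p$-groups, and with $\mathcal O(Q,Q')=\mathrm{Inj}(BQ,BQ')$. It is the $p$-group part of the indexing category for orbispaces of Gepner and Henriques; see [LPS, §1].

For a simplicial functor $J$ on $\mathcal O^{op}$, let $\Theta(J)$ be the bar construction. This is the diagonal of the simplicial space
$$[n]\longmapsto\coprod_{Q_0,\dots,Q_n}\mathcal O(Q_0,Q_1)\times\dots\times\mathcal O(Q_{n-1},Q_n)\times J(Q_n).\tag{4}$$
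Give a simplex the weight $|Q_0|$. This makes $\Theta(J)$ a descending weighted simplicial set. It contains $J(1)$ as the part where all $Q_j$ are trivial.

For any descending weighted simplicial set $K$, let $K^{\ge k}$ consist of the simplices whose weight is divisible by $p^k$. Thus $C(K^{\ge k})=C(K)^{p,-k}$. The space $\Theta(J)^{\ge k}$ is the bar construction over the full subcategory of groups of order at least $p^k$. As a functor of $J$, it preserves objectwise weak equivalences, disjoint unions, and diagonals of simplicial objects.

We abbreviate $\Theta(\mathrm{Inj}(B-,A))$ to $\Theta(A)$. The next lemma is in the spirit of Webb's acyclicity theorem for orbit spaces of $p$-subgroup complexes [We].

**Lemma 5.1.** *Let $A$ be a Kan complex of type $K(G,1)$, with $G$ finite. Then $\Theta(A)^{\ge k}$ is empty if $p^k\nmid|G|$. Otherwise it has the mod $p$ homology of a point.*

*Proof.* The first assertion is clear. So assume that $p^k$ divides $|G|$, and take $A=BG$.

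If $G$ is a $p$-group, the functor $\mathrm{Inj}(B-,BG)$ is representable on the subcategory in question. Its bar construction has an extra degeneracy and is contractible.

In general, choose a Sylow $p$-subgroup $S$. Let $\Omega$ be the simplicial $G$-set with $\Omega_m=(G/S)^{m+1}$, whose faces omit an entry and whose degeneracies repeat one. Let $A_m=EG\times_G\Omega_m$ be the nerve of the action groupoid. Listing the functors from $Q$ to this groupoid and their natural transformations gives
$$\mathrm{Inj}(BQ,A_m)=EG\times_G\coprod_{\rho:Q\hookrightarrow G}\Omega_m^{\rho(Q)}.$$
By Sylow's theorem, $(G/S)^{\rho(Q)}$ is nonempty, so $\Omega^{\rho(Q)}$ is contractible. Hence $\operatorname{diag}_m\mathrm{Inj}(BQ,A_m)\to\mathrm{Inj}(BQ,BG)$ is a weak equivalence for each $Q$.

Weight $\Omega/G$ by the orders of stabilizers. The components of $A_m$ are indexed by $\Omega_m/G$, and each is the classifying space of a stabilizer, which is a $p$-group. By the case already treated, the natural projection from $\Theta(A_m)^{\ge k}$ to the set of $m$-simplices of $(\Omega/G)^{\ge k}$ is a weak equivalence. Therefore
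$$\Theta(BG)^{\ge k}\simeq\operatorname{diag}_m\Theta(A_m)^{\ge k}\simeq(\Omega/G)^{\ge k}.$$

It remains to show that the last space is mod $p$ acyclic. Projection followed by division by $|G|$ sends the sum of the orbit of a simplex $z$ to $\bar z/|G_z|$. It is therefore an isomorphism $C(\Omega)^G\cong L(\Omega/G)$. In the same way, $C(*)\cong L(*)$, where the point has weight $|G|$.

The operator
$$(y_0,\dots,y_m)\longmapsto\frac1{[G:S]}\sum_{y\in G/S}(y,y_0,\dots,y_m)\qquad(m\ge-1)$$
is a $G$-equivariant contraction of the augmented chain complex of $\Omega$ over $\mathbb Z_{(p)}$. Taking invariants shows that $L(\Omega/G)\to L(*)$ is a quasi-isomorphism over $\mathbb Z_{(p)}$, and hence over $\mathbb F_p$.

By Lemma 2.1(a), the map $\Omega/G\to *$ induces a mod $p$ homology isomorphism on each quotient of the filtration $(-)^{\ge k}$. This filtration is finite, so the same holds on each stage. Since $p^k$ divides $|G|$, the stage $*^{\ge k}$ is a point. ∎

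## 6. Proof of Theorem C

### The invariant

For any simplicial set $Z$, form the functors $J_s$ of §4 and define the graded ring
$$\mathcal R_{p^n}(Z)=\operatorname{colim}_sH_W^*(\Theta(J_s);\mathbb Z/p^n).$$
The maps $C(Z)\to C(J_s(1))\subset L(\Theta(J_s))$ induce a ring map
$$\varepsilon':\mathcal R_{p^n}(Z)\to H^*(Z;\mathbb Z/p^n).$$

By (BK), a mod $p$ equivalence $Z\to Z'$ induces weak equivalences on all $W_s$. It therefore induces bijections on the sets $\Lambda(Q)$, preserving faithfulness, and weak equivalences on all $J_s(Q)$ and $\Theta(J_s)^{\ge k}$. By Lemma 2.1(b), it induces ring isomorphisms on all $\mathcal R_{p^n}$. These commute with $\varepsilon'$ and with reduction of coefficients.

### Proof of part (1)

Return to $Z=\mathrm{Sing}\,B\mathcal M$, and put
$$E=\Theta(U^{\rm inj})=\operatorname{hocolim}_i\Theta(F(i)).$$
There are morphisms of weighted simplicial sets
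$$NI\xleftarrow{\ \alpha\ }E\xrightarrow{\ \beta_s\ }\Theta(J_s).$$
Here $\beta_s$ comes from Lemma 4.2. The projection $\alpha$ is a morphism because $Q_0$ embeds in $G_{i_n}$ for each simplex of $E$ lying over $i_0\le\dots\le i_n$.

Let $I_k=\{i:p^k\text{ divides }|G_i|\}$. Then $(NI)^{\ge k}=NI_k$, and $E^{\ge k}$ is the homotopy colimit of the spaces $\Theta(F(i))^{\ge k}$ for $i\in I_k$. By Lemma 5.1, $\alpha:E^{\ge k}\to(NI)^{\ge k}$ is a mod $p$ equivalence.

Next, $E^{\ge k}\to\{\Theta(J_s)^{\ge k}\}$ is a resolution. Indeed, by Lemma 4.2, only finitely many groups contribute to (4), and they do not depend on $s$. The spaces $\mathcal O(Q,Q')$ have finite cohomology in each degree. Lemma 4.2 and the Künneth theorem therefore give a resolution at each level $n$ of (4). The first-quadrant cohomology spectral sequence of a simplicial space commutes with the colimit over $s$, so we get a resolution of the diagonals.

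We have obtained isomorphisms
$$H^*\big((NI)^{\ge k}\big)\xrightarrow{\ \cong\ }H^*(E^{\ge k})\xleftarrow{\ \cong\ }\operatorname{colim}_sH^*\big(\Theta(J_s)^{\ge k}\big).\tag{5}$$
The filtrations have finite length, independent of $s$. By the five lemma, the maps also induce isomorphisms on the cohomology of the successive quotients. Lemma 2.1(a) now gives the case $n=1$ of
$$\mathcal H^*_W(\mathcal M;\mathbb Z/p^n)\xrightarrow[\cong]{\ \alpha^*\ }H_W^*(E;\mathbb Z/p^n)\xleftarrow[\cong]{\ \beta^*\ }\mathcal R_{p^n}(Z).\tag{6}$$
The general case follows by induction from the coefficient sequences $0\to\mathbb Z/p^{n-1}\to\mathbb Z/p^n\to\mathbb Z/p\to0$.

All maps in (5) and (6) are ring maps. The right-hand terms are defined for every $Z$ and are invariant under mod $p$ equivalences. Since $(NI)^{\ge k}$ realizes the locus where $p^k$ divides $|G_x|$, this proves part (1).

### Proof of part (2)

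Consider $\operatorname{hocolim}F=U^{\rm inj}(1)\subset E$. On this subspace, $\alpha$ is the projection to $NI$, and $\beta_s$ is the composite $\operatorname{hocolim}F\to Z\to J_s(1)$. Hence (6) identifies $\varepsilon'$ with the map $\varepsilon$ of (3).

We assemble the primes by an arithmetic square. For any simplicial set $Z$, define the graded ring $\mathcal R(Z)$ as the degreewise fibre product of
$$\prod_p\lim_n\mathcal R_{p^n}(Z)\xrightarrow{\ \varepsilon'\ }\prod_p\lim_nH^*(Z;\mathbb Z/p^n)\longleftarrow H^*(Z;\mathbb Z).$$
Homology equivalences induce isomorphisms on $\mathcal R$. It remains to identify $\mathcal R(Z)$ for $Z=\mathrm{Sing}\,B\mathcal M$.

Fix a degree $j$, and put $A=\mathcal H_W^j(\mathcal M;\mathbb Z)$ and $H=H^j(Z;\mathbb Z)$. The complexes $L(NI)$ and $C(Z)$ are free, with finitely generated homology in each degree. So, by (6), the diagram in degree $j$ is
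$$A\otimes\widehat{\mathbb Z}\xrightarrow{\ \varepsilon\otimes1\ }H\otimes\widehat{\mathbb Z}\longleftarrow H.$$

The group $\widehat{\mathbb Z}/\mathbb Z$ is a rational vector space. Hence the sequence
$$0\to A\to A\otimes\widehat{\mathbb Z}\to A\otimes(\widehat{\mathbb Z}/\mathbb Z)\to0$$
is exact, as is the corresponding sequence for $H$. Since $\varepsilon$ is a rational isomorphism, it is an isomorphism on the third terms. A diagram chase shows that $x\mapsto(x\otimes1,\varepsilon x)$ identifies $A$ with the fibre product. This map is multiplicative, so
$$\mathcal H_W^*(\mathcal M;\mathbb Z)\cong\mathcal R(\mathrm{Sing}\,B\mathcal M)$$
as graded rings. This proves the statement about cohomology.

The weighted homology groups are finitely generated, so the universal coefficient theorem determines them from the cohomology groups. ∎

## 7. Two examples

**Example 7.1 (no W-continuous maps).** Let $S^2(m,n)$ be the sphere with cone points of coprime orders $m$ and $n$. Its classifying space is homotopy equivalent to $(B\mathbb Z/m\vee B\mathbb Z/n)\cup e^2$, with the cell attached along the product of the generators.

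The inclusion of the wedge into $B\mathbb Z/m\times B\mathbb Z/n\simeq B\mathbb Z/mn$ is a homology equivalence, and it takes the attaching loop to a generator. It therefore extends to a homology equivalence
$$BS^2(m,n)\to B\mathbb Z/mn\cup e^2 .$$
Both spaces are simply connected, so this is a homotopy equivalence.

Thus $BS^2(6,35)\simeq BS^2(10,21)$, and Theorem C applies. There is no W-continuous map between these orbifolds in either direction: $6$ divides no weight of the second, and $10$ divides no weight of the first. The hypothesis of Theorem C therefore holds in cases that W-homotopy invariance does not cover.

The locus where $6$ divides the weight is a point in the first orbifold and is empty in the second. So the prime powers $p^k$ in Theorem C(1) cannot be replaced by arbitrary integers.

**Example 7.2 (an abstract isomorphism of cohomology rings is not enough).** Consider the weighted projective planes $\mathbb P(1,1,4)$ and $\mathbb P(1,2,2)$, both of the form $[S^5/S^1]$. By the Gysin sequence, both classifying spaces have integral cohomology ring $\mathbb Z[u]/(4u^3)$.

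By Theorem A, $\mathcal H_W^0$ of a connected orbifold is the ring of integers divisible by every weight. Here this ring is $4\mathbb Z$ for the first orbifold and $2\mathbb Z$ for the second, and these rings are not isomorphic. So the ring isomorphism in Theorem C(2) does not follow from an abstract isomorphism $H^*(B\mathcal M;\mathbb Z)\cong H^*(B\mathcal N;\mathbb Z)$.
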